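\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct proof for the singular $1$-Laplace problem]{A direct proof of existence for the $1$-Laplacian with a general singular term and $L^1$-data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Latorre, Oliva, Petitta and Segura de Le\'on: on a bounded Lipschitz open set $\Omega\subset\R^N$, the problem
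$$
\begin{cases}
-\Delta_1u=h(u)f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
$$
has an almost everywhere finite solution if $f\in L^1(\Omega)$ is positive and $h$ is continuous, possibly singular at zero, and vanishes at infinity. The function $u/(1+u)$ is found by minimizing a nonnegative functional on $BV(\Omega)$, and the vector field comes from the Hahn--Banach Theorem. No approximating problem is used. The proof needs no growth condition at zero and applies unchanged to nonnegative data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary. We look for nonnegative solutions of
\begin{equation}\label{P}
\begin{cases}
\displaystyle-\Div\left(\frac{Du}{|Du|}\right)=h(u)f(x)&\text{in }\Omega,\\[2mm]
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $0\le f\in L^1(\Omega)$ and $h\ge0$ is continuous, need not be monotone, and may be infinite at the origin. As in \cite{ABCM}, the quotient $Du/|Du|$ is represented by a bounded vector field $z$.

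For $h\equiv1$ the problem was studied in \cite{K,CT,MST} by letting $p\to1^+$ in the $p$-Laplace equation, and a finite solution requires $\|f\|_{W^{-1,\infty}(\Omega)}\le1$. A nonlinearity that vanishes at infinity removes this restriction. This was shown in \cite{DGS} for $h(s)=s^{-\gamma}$, $0<\gamma\le1$, and $f\in L^N(\Omega)$, and in \cite{DGOP} for general $h$ and $f\in L^{N,\infty}(\Omega)$. Latorre, Oliva, Petitta and Segura de Le\'on \cite[Theorem 3.3]{LOPS} reached every positive $f\in L^1(\Omega)$. Later, Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} found sharp conditions for the existence of a solution in $BV(\Omega)$, and showed that the growth of $h$ at zero plays no role in it. For recent variants with Hardy or gradient terms see \cite{OP,MOP2}.

To our knowledge, the existing proofs of the theorem of \cite{LOPS} and of its variants all rest on approximation. In \cite{LOPS} one solves truncated $p$-Laplace problems, builds a monotone Lipschitz majorant of $h$, and derives three families of estimates. The field $z$ is then glued together from weak limits on sublevel sets, and the regions where the approximate solutions are large or small are controlled separately. Finally, a chain rule for pairings identifies $z$.

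\medskip
Our aim is to prove the theorem without these steps. The $1$-Laplacian is formally invariant under increasing changes of the unknown, so $v=u/(1+u)$ should solve $-\Delta_1v=g(v)f$, where $g(t)=h(t/(1-t))$ and $g(1)=0$. This equation has the energy
$$
\int_\Omega|Dv|+\int_{\partial\Omega}v\,d\HH+\int_\Omega f\left(\int_v^1g(t)\,dt\right)dx .
$$
Whatever the singularity of $h$ and the size of $f$, this energy is nonnegative and is finite at $v\equiv1$. Hence it has a minimizer. Raising the minimizer gives an inequality that yields $z$ by duality. Lowering it gives an equality that contains the identification of $z$, the boundary condition and the finiteness of $u$.

\medskip
The ingredients have precedents. The invariance is well known, and an increasing function of the solution is already the quantity estimated in \cite[Lemma 4.1]{LOPS}. One-sided variations combined with Fatou's Lemma are a familiar device for singular semilinear equations; see \cite{SWL}, and \cite{CD} for a variational treatment of strong singularities. Obtaining $z$ by duality is the usual way to describe the subdifferential of the total variation \cite{ACM,KS}. Lastly, by the coarea formula our energy is a superposition of the set functionals $P(E)+\lambda\int_{\Omega\setminus E}f\,dx$, which are those used to construct variational mean curvatures in \cite{BGT,B}. The link between these curvatures and \eqref{P}, for $f\equiv1$ and convex $\Omega$, is exploited in \cite{DGOP,MOP,GPS}. What we add is the observation that, in a bounded unknown, a single minimization solves \eqref{P}.

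\medskip
Section \ref{prel} lists the classical facts that we use, and Section \ref{main} states the results. The existence proof occupies Sections \ref{smin}--\ref{sex} and depends on nothing that follows it. Uniqueness is proved in Section \ref{sun}. Section \ref{fnon} compares our solution with the one defined in \cite{LOPS} for nonnegative data. Section \ref{rem} contains the weakest possible assumption on $h$ and an example.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Throughout, $\Omega\subset\R^N$ ($N\ge1$) is open and bounded with Lipschitz boundary, and $\nu$ is its outer unit normal. We write $|E|$ for the Lebesgue measure of a set $E$ and $P(E)$ for its perimeter in $\R^N$. For $s\ge0$ and $k>0$ we set $T_k(s)=\min\{s,k\}$. We adopt the convention $0\cdot\infty=0$.

\subsection{Functions of bounded variation}
The facts in this subsection are in \cite[Chapter 3]{AFP}. Each $w\in BV(\Omega)$ has a trace in $L^1(\partial\Omega)$, still denoted by $w$, which satisfies
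\begin{equation}\label{trace}
\lim_{\eps\to0^+}\fint_{\Omega\cap B(x,\eps)}|w(y)-w(x)|\,dy=0\qquad\text{for $\HH$-a.e. }x\in\partial\Omega .
\end{equation}
We use the norm
$$
\|w\|:=\int_\Omega|Dw|+\int_{\partial\Omega}|w|\,d\HH ,
$$
which is the total variation in $\R^N$ of the extension of $w$ by zero. In particular $\|1\|=P(\Omega)<\infty$. There is a constant $C_\Omega$ such that
\begin{equation}\label{poinc}
\int_\Omega|w|\,dx\le C_\Omega\|w\|\qquad\text{for all }w\in BV(\Omega).
\end{equation}
A sequence that is bounded in this norm has a subsequence converging in $L^1(\Omega)$ and a.e. to a function of $BV(\Omega)$, and the norm is lower semicontinuous under $L^1$-convergence.

For $0\le w\in L^1(\Omega)$ the coarea formula reads $\|w\|=\int_0^\infty P(\{w>s\})\,ds$, and $w\in BV(\Omega)$ exactly when this integral is finite. Let $\Theta$ be the class of nondecreasing Lipschitz functions $\theta:[0,\infty)\to[0,\infty)$ with $\theta(0)=0$. If $0\le w\in BV(\Omega)$ and $\theta\in\Theta$, then $\theta(w)\in BV(\Omega)$ and
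\begin{equation}\label{coarea}
\|\theta(w)\|=\int_0^\infty\theta'(t)\,P(\{w>t\})\,dt .
\end{equation}
Indeed, substitute $s=\theta(t)$ in the coarea formula for $\theta(w)$, and note that $\{\theta(w)>\theta(t)\}=\{w>t\}$ whenever $\theta'(t)>0$.

\subsection{Bounded vector fields with integrable divergence}
Let $z\in L^\infty(\Omega)^N$ satisfy $|z|\le1$ a.e. and $\Div z\in L^1(\Omega)$. For $w\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ the pairing $(z,Dw)$ is the distribution
\begin{equation}\label{pairing}
\langle(z,Dw),\varphi\rangle=-\int_\Omega w\varphi\Div z\,dx-\int_\Omega w\,z\cdot\nabla\varphi\,dx,\qquad\varphi\in C_c^1(\Omega).
\end{equation}
Anzellotti \cite[Section 1]{An} proved that $z$ has a normal trace $[z,\nu]\in L^\infty(\partial\Omega)$ with $|[z,\nu]|\le1$. He also proved that, for $w\in BV(\Omega)\cap L^\infty(\Omega)$, the pairing is a measure with $|(z,Dw)|\le|Dw|$, and that
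$$
\int_\Omega w\Div z\,dx+\int_\Omega(z,Dw)=\int_{\partial\Omega}w\,[z,\nu]\,d\HH .
$$
For $w\ge0$ we write this Green formula as
\begin{equation}\label{green}
\|w\|+\int_\Omega w\Div z\,dx=\int_\Omega\big(|Dw|-(z,Dw)\big)+\int_{\partial\Omega}w\,\big(1+[z,\nu]\big)\,d\HH .
\end{equation}
Both terms on the right are integrals of nonnegative measures.

\section{Assumptions and main results}\label{main}

We always assume that
\begin{equation}\label{h}\tag{h}
h:[0,\infty)\to[0,\infty]\ \text{ is continuous, and finite on }(0,\infty).
\end{equation}
When $h$ has a limit at infinity we denote it by $h(\infty)$. The notion of solution is that of \cite[Definition 3.1]{LOPS}.

\begin{defin}\label{def}
Let $u\ge0$ be such that $T_k(u)\in BV_{\rm loc}(\Omega)$ for all $k>0$ and $h(u)f\in L^1(\Omega)$. We call $u$ a solution to \eqref{P} if some $z\in L^\infty(\Omega)^N$ with $|z|\le1$ a.e. satisfies
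\begin{align}
&-\Div z=h(u)f&&\text{in }\mathcal D'(\Omega),\label{d1}\\
&(z,DT_k(u))=|DT_k(u)|&&\text{as measures in $\Omega$, for all }k>0,\label{d2}
\end{align}
and if, at $\HH$-a.e. $x\in\partial\Omega$,
\begin{equation}\label{d3}
[z,\nu](x)=-1\qquad\text{or}\qquad\lim_{\eps\to0^+}\fint_{\Omega\cap B(x,\eps)}T_k(u(y))\,dy=0\ \text{ for all }k>0 .
\end{equation}
\end{defin}

By \eqref{d1} we have $\Div z\in L^1(\Omega)$. Thus $z$ is a divergence-measure field, as required in \cite{LOPS}, and the choice of a representative of $w$ in \eqref{pairing} is immaterial.

\begin{theorem}\label{existence}
Let $0\le f\in L^1(\Omega)$ and let $h$ satisfy \eqref{h} with $h(\infty)=0$. Then \eqref{P} has a solution $u$ that is finite almost everywhere. Moreover, for every $k>0$ one has $T_k(u)\in BV(\Omega)$ and
\begin{equation}\label{energy}
\|T_k(u)\|=\int_\Omega h(u)f\,T_k(u)\,dx\le k\,P(\Omega).
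\end{equation}
\end{theorem}

\begin{theorem}\label{uniqueness}
Let $0<f\in L^1(\Omega)$ and let $h$ satisfy \eqref{h} and be strictly decreasing. Then \eqref{P} has at most one solution.
\end{theorem}

\begin{remark}
Theorem 3.3 of \cite{LOPS} is the case of Theorem \ref{existence} in which $f>0$, $h>0$ and $h(s)\le cs^{-\gamma}$ near zero. The further properties in \cite[Proposition 3.6]{LOPS} also follow. First, $T_k^\sigma(u)\in BV(\Omega)$ for every $\sigma\ge1$, by \eqref{coarea}. Second, if $h(0)=\infty$, then $u>0$ a.e. in $\{f>0\}$, because $h(u)f$ is integrable. Theorem \ref{uniqueness} is \cite[Theorem 3.4]{LOPS} without the a priori requirement $T_k^\sigma(u)\in BV(\Omega)$.
\end{remark}

\section{Proof of the results of Section \ref{main}}

In the first three subsections $f$ and $h$ are as in Theorem \ref{existence}.

\subsection{A minimum problem for a bounded unknown}\label{smin}
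Define
$$
g(t)=\begin{cases}h\left(\dfrac t{1-t}\right)&0\le t<1,\\[2mm]0&t\ge1,\end{cases}
\qquad\qquad G(t)=\int_t^\infty g(\tau)\,d\tau .
$$
Since $h(\infty)=0$, the function $g:[0,\infty)\to[0,\infty]$ is continuous, and it is bounded on $[\delta,\infty)$ for each $\delta>0$. The function $G:[0,\infty)\to[0,\infty]$ is continuous (at zero by monotone convergence) and vanishes on $[1,\infty)$. Set
$$
J(w)=\|w\|+\int_\Omega f\,G(w)\,dx,\qquad 0\le w\in BV(\Omega).
$$

\begin{lemma}\label{lmin}
The functional $J$ has a minimizer $v$ such that $0\le v\le1$ and $J(v)<\infty$.
\end{lemma}

\begin{proof}
We have $J\ge0$ and $J(1)=P(\Omega)<\infty$. Replacing $w$ with $T_1(w)$ leaves $G(w)$ unchanged and, by \eqref{coarea}, does not increase $\|w\|$. So there is a minimizing sequence with values in $[0,1]$, and it is bounded in $BV(\Omega)$ because $\|w\|\le J(w)$. A subsequence converges in $L^1(\Omega)$ and a.e. to some $v\in BV(\Omega)$. By the lower semicontinuity of the norm and Fatou's Lemma, $v$ is a minimizer.
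\end{proof}

We fix such a $v$ and put
$$F:=g(v)f\ge0 .$$
Since $\int_\Omega fG(v)\,dx$ is finite, it can be cancelled when we compare $J(v)$ with other values of $J$.

\subsection{Two one-sided variations and finiteness}
We first raise the minimizer.

\begin{lemma}\label{lup}
For every $0\le\varphi\in BV(\Omega)$ it holds that
\begin{equation}\label{up}
\int_\Omega F\varphi\,dx\le\|\varphi\| .
\end{equation}
In particular, $F\in L^1(\Omega)$ and $\int_\Omega F\,dx\le P(\Omega)$.
\end{lemma}

\begin{proof}
For $\eps>0$, the inequalities $J(v)\le J(v+\eps\varphi)$ and $\|v+\eps\varphi\|\le\|v\|+\eps\|\varphi\|$ give
$$
\int_\Omega f\left(\frac1\eps\int_v^{v+\eps\varphi}g(t)\,dt\right)dx\le\|\varphi\| .
$$
The integrand is nonnegative. By the continuity of $g$, it tends to $F\varphi$ in $[0,\infty]$ as $\eps\to0^+$, so Fatou's Lemma yields \eqref{up}. The last claim is the case $\varphi\equiv1$.
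\end{proof}

Lowering the minimizer shows that \eqref{up} is an equality for nondecreasing functions of $v$.

\begin{lemma}\label{ldown}
For every $\theta\in\Theta$ it holds that
\begin{equation}\label{down}
\|\theta(v)\|=\int_\Omega F\,\theta(v)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lup}, only the inequality $\le$ needs proof. Assume first that $\theta=0$ on $[0,\delta]$ for some $\delta>0$. For small $\eps>0$ the function $t\mapsto t-\eps\theta(t)$ belongs to $\Theta$, so \eqref{coarea} gives
$$\|v-\eps\theta(v)\|=\|v\|-\eps\|\theta(v)\| .$$
Hence $J(v)\le J(v-\eps\theta(v))$ becomes
$$
\|\theta(v)\|\le\int_\Omega f\left(\frac1\eps\int_{v-\eps\theta(v)}^vg(t)\,dt\right)dx .
$$
Where $v\le\delta$ the integrand is zero. Where $v>\delta$ we have $v-\eps\theta(v)\ge\delta-\eps\theta(\delta)=\delta$. The integrand is therefore at most $f\,\theta(1)\sup_{[\delta,\infty)}g$, and dominated convergence gives the claim as $\eps\to0^+$.

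For a general $\theta\in\Theta$, apply this case to $(\theta-\theta(\delta))^+\le\theta$. By \eqref{coarea} we obtain
$$
\int_\delta^\infty\theta'(t)\,P(\{v>t\})\,dt\le\int_\Omega F\,\theta(v)\,dx ,
$$
and the left-hand side tends to $\|\theta(v)\|$ as $\delta\to0^+$.
\end{proof}

\begin{lemma}\label{lfin}
One has $v<1$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
For $0<\tau<1$ let $\theta(t)=(t-\tau)^+/(1-\tau)$, so that $\chi_{\{v=1\}}\le\theta(v)\le\chi_{\{v>\tau\}}$. By \eqref{poinc} and \eqref{down},
$$
|\{v=1\}|\le C_\Omega\|\theta(v)\|\le C_\Omega\int_{\{v>\tau\}}F\,dx .
$$
As $\tau\to1^-$ the last integral tends to $\int_{\{v=1\}}F\,dx$, which is zero because $g(1)=0$.
\end{proof}

\subsection{Proof of the existence result}\label{sex}

\begin{proof}[Proof of Theorem \ref{existence}]
Set $u=v/(1-v)$. By Lemma \ref{lfin} it is finite a.e., and $h(u)f=g(v)f=F\in L^1(\Omega)$. For $k>0$ we have $T_k(u)=\theta_k(v)$, where $\theta_k\in\Theta$ equals $t/(1-t)$ for $t\le k/(k+1)$ and equals $k$ afterwards. Thus $T_k(u)\in BV(\Omega)$, and \eqref{energy} follows from Lemmas \ref{ldown} and \ref{lup}.

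For $\varphi\in C_c^1(\Omega)$, inequality \eqref{up} applied to $|\varphi|$ gives
$$
\left|\int_\Omega F\varphi\,dx\right|\le\int_\Omega|\nabla\varphi|\,dx .
$$
So $\nabla\varphi\mapsto\int_\Omega F\varphi\,dx$ is a well-defined linear functional of norm at most one on a subspace of $L^1(\Omega)^N$. By the Hahn--Banach Theorem there is $z\in L^\infty(\Omega)^N$, with $|z|\le1$ a.e., such that $\int_\Omega z\cdot\nabla\varphi\,dx=\int_\Omega F\varphi\,dx$ for all $\varphi\in C^1_c(\Omega)$. This is \eqref{d1}.

Now take $w=T_k(u)$ in \eqref{green}. The left-hand side is zero by \eqref{energy}, so both nonnegative measures on the right vanish. The first gives \eqref{d2}. The second, for $k=1$, shows that at $\HH$-a.e. $x\in\partial\Omega$ either $[z,\nu](x)=-1$ or the trace of $T_1(u)$ is zero. In view of \eqref{trace} and of $T_k(u)\le\max\{1,k\}\,T_1(u)$, this is \eqref{d3}.
\end{proof}

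\subsection{Proof of the uniqueness result}\label{sun}
The comparison below is the one used in \cite{DGOP,LOPS}. We precede it with a cut-off argument which shows that the truncations of every solution lie in $BV(\Omega)$; compare \cite[Section 3]{MOP}.

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Mollify the characteristic function of $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1/n\}$ at scale $1/(2n)$. This gives $\varphi_n\in C_c^1(\Omega)$ with $0\le\varphi_n\le1$ and $\varphi_n\to1$ pointwise. Since $\partial\Omega$ is Lipschitz, $\int_\Omega|\nabla\varphi_n|\,dx\le C$ for all $n$. If $u$ is a solution with field $z$, then \eqref{d2}, \eqref{pairing} and \eqref{d1} yield
$$
\int_\Omega\varphi_n|DT_k(u)|\le k\int_\Omega h(u)f\,dx+kC .
$$
By Fatou's Lemma, $T_k(u)\in BV(\Omega)$. Then \eqref{d3} and \eqref{trace} give $T_k(u)(1+[z,\nu])=0$ at $\HH$-a.e. point of $\partial\Omega$.

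Let $u_1,u_2$ be solutions with fields $z_1,z_2$. Applying \eqref{green} to $w=T_k(u_i)$, first with $z_j$ and then with $z_i$, we find
$$
\int_\Omega h(u_j)f\,T_k(u_i)\,dx\le\|T_k(u_i)\|=\int_\Omega h(u_i)f\,T_k(u_i)\,dx .
$$
Adding the cases $(i,j)=(1,2)$ and $(2,1)$ gives
$$
\int_\Omega\big(h(u_2)-h(u_1)\big)\big(T_k(u_1)-T_k(u_2)\big)f\,dx\le0 .
$$
The integrand is nonnegative, and it is positive a.e. where $T_k(u_1)\ne T_k(u_2)$. As $k$ is arbitrary, $u_1=u_2$ a.e.
\end{proof}

\section{The case of a nonnegative $f$}\label{fnon}

The positivity of $f$ was not used in the proof of Theorem \ref{existence}. For data that may vanish, \cite[Definition 5.1]{LOPS} introduces a different notion of solution, in which $\Div z$ is only a locally finite measure. With $\sigma=\max\{1,\gamma\}$, it asks for $T_k^\sigma(u)\in BV(\Omega)$, for $\chi_{\{u>0\}}\in BV_{\rm loc}(\Omega)$, for \eqref{d2}, and for
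\begin{equation}\label{weakbd}
T_k^\sigma(u)+[T_k^\sigma(u)z,\nu]=0\qquad\HH\text{-a.e. on }\partial\Omega .
\end{equation}
When $h(0)=\infty$, it also replaces \eqref{d1} with $-\chi^*_{\{u>0\}}\Div z=h(u)f$, where the star denotes the precise representative.

Our solution meets these requirements, so Theorem \ref{existence} also contains \cite[Theorem 5.3]{LOPS}. Indeed, $T_k(u)/k\to\chi_{\{u>0\}}$ in $L^1(\Omega)$ as $k\to0^+$, so \eqref{energy} gives $P(\{u>0\})\le P(\Omega)$. If $h(0)=\infty$, then $f=0$ a.e. in $\{u=0\}$. Hence the integrable function $\Div z$ vanishes a.e. there, and the factor $\chi^*_{\{u>0\}}$ has no effect. Finally, \eqref{weakbd} follows from \eqref{d3}, from $T_k^\sigma(u)\le k^{\sigma-1}T_k(u)$, and from the identity $[wz,\nu]=w[z,\nu]$, which holds for $w\in BV(\Omega)\cap L^\infty(\Omega)$ by \cite[Lemma 5.6]{C}.

\section{Remarks and examples}\label{rem}

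\subsection{The weakest assumption on $h$}
A second monotone change of the unknown identifies all the nonlinearities for which \eqref{P} is always solvable. The necessity part is the observation made in \cite[Section 6.2]{LOPS}.

\begin{proposition}
Let $N\ge2$ and let $h$ satisfy \eqref{h}. Problem \eqref{P} has an a.e. finite solution for every $0\le f\in L^1(\Omega)$ if and only if $\inf h=0$.
\end{proposition}

\begin{proof}
If $h\ge m>0$, then \eqref{d1} implies $m\int_\Omega f\varphi\,dx\le\int_\Omega|\nabla\varphi|\,dx$ for all $0\le\varphi\in C_c^1(\Omega)$. This fails for $f=|x-x_0|^{-q}$ with $x_0\in\Omega$ and $1<q<N$, as one sees by concentrating $\varphi$ at $x_0$.

If $\inf h=0$, then $h_0(s)=\min_{[0,s]}h$ satisfies \eqref{h} and $h_0(\infty)=0$. Let $v$, $F$, $z$ and $u_0=v/(1-v)$ be given by the proof of Theorem \ref{existence} for $h_0$. The function
$$\psi(s)=\min\{r\ge0:h(r)\le h_0(s)\}$$
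is nondecreasing, with $\psi(s)\le s$ and $h(\psi(s))=h_0(s)$. Hence $u=\psi(u_0)$ is a.e. finite and $h(u)f=F=-\Div z$.

Moreover $T_k(u)=\theta(v)$ for a nondecreasing $\theta:[0,1]\to[0,k]$ with $\theta(0)=0$. Interpolate $\theta$ linearly on an increasing sequence of finite sets that contain $0$ and $1$, and whose union is dense and contains all discontinuities of $\theta$. Extended by constants, the interpolants belong to $\Theta$, and they converge to $\theta$ boundedly at every point of $[0,1]$. By \eqref{down} and lower semicontinuity, $T_k(u)\in BV(\Omega)$ and $\|T_k(u)\|\le\int_\Omega F\,T_k(u)\,dx$. Equality holds by \eqref{up}, so the last paragraph of Section \ref{sex} gives \eqref{d2} and \eqref{d3}.
\end{proof}

If $h(\tilde s)=0$ for some $\tilde s$, then $\psi\le\tilde s$, and we recover the bounded solution of \cite[Section 6.1]{LOPS}.

\subsection{An example}
One cannot in general minimize over $BV(\Omega)$ in the original unknown. As in \cite[Example 1]{LOPS}, take $\Omega=B_1(0)$, $h(s)=s^{-\gamma}$ with $\gamma>0$, and $f=(N-1)|x|^{-q}$ with $1<q<N$. The unique solution is $u=|x|^{-a}$, where $a=(q-1)/\gamma$, and its field is $z=-x/|x|$. For $a\ge N$ this function is not even integrable. The minimizer of $J$, on the other hand, is $v=(1+|x|^a)^{-1}$, which lies in $W^{1,1}(\Omega)$ for every $a>0$.

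\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J. M. Maz\'on, The Dirichlet problem for the total variation flow, J. Funct. Anal. 180 (2001), 347--403.

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{B} E. Barozzi, The curvature of a set with finite area, Rend. Lincei Mat. Appl. 5 (1994), 149--159.

\bibitem{BGT} E. Barozzi, E. Gonzalez and I. Tamanini, The mean curvature of a set of finite perimeter, Proc. Amer. Math. Soc. 99 (1987), 313--316.

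\bibitem{CD} A. Canino and M. Degiovanni, A variational approach to a class of singular semilinear elliptic equations, J. Convex Anal. 11 (2004), 147--162.

\bibitem{C} V. Caselles, On the entropy conditions for some flux limited diffusion equations, J. Differential Equations 250 (2011), 3311--3348.

\bibitem{CT} M. Cicalese and C. Trombetti, Asymptotic behaviour of solutions to $p$-Laplacian equation, Asymptot. Anal. 35 (2003), 27--40.

\bibitem{DGOP} V. De Cicco, D. Giachetti, F. Oliva and F. Petitta, The Dirichlet problem for singular elliptic equations with general nonlinearities, Calc. Var. Partial Differential Equations 58 (2019), no. 129.

\bibitem{DGS} V. De Cicco, D. Giachetti and S. Segura de Le\'on, Elliptic problems involving the $1$-Laplacian and a singular lower order term, J. Lond. Math. Soc. 99 (2019), 349--376.

\bibitem{GPS} M. Gallo, F. Petitta and M. Squassina, Optimal power concavity of the variational mean curvature via singular $1$-Laplace problems, arXiv:2610.28321.

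\bibitem{K} B. Kawohl, On a family of torsional creep problems, J. Reine Angew. Math. 410 (1990), 1--22.

\bibitem{KS} B. Kawohl and F. Schuricht, Dirichlet problems for the $1$-Laplace operator, including the eigenvalue problem, Commun. Contemp. Math. 9 (2007), 515--543.

\bibitem{LOPS} M. Latorre, F. Oliva, F. Petitta and S. Segura de Le\'on, The Dirichlet problem for the $1$-Laplacian with a general singular term and $L^1$-data, Nonlinearity 34 (2021), 1791--1816; arXiv:2003.09440.

\bibitem{MOP} A. J. Mart\'inez Aparicio, F. Oliva and F. Petitta, Optimal global $BV$ regularity for $1$-Laplace type BVP's with singular lower order terms, arXiv:2405.13793.

\bibitem{MOP2} A. J. Mart\'inez Aparicio, F. Oliva and F. Petitta, Existence and classification of solutions for singular $1$-Laplacian equations with gradient terms, arXiv:2610.22027.

\bibitem{MST} A. Mercaldo, S. Segura de Le\'on and C. Trombetti, On the solutions to $1$-Laplacian equation with $L^1$ data, J. Funct. Anal. 256 (2009), 2387--2416.

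\bibitem{OP} J. C. Ortiz Chata and F. Petitta, Sharp existence and non-existence for singular $1$-Laplace equations with Hardy potentials, arXiv:2609.28298.

\bibitem{SWL} Y. Sun, S. Wu and Y. Long, Combined effects of singular and superlinear nonlinearities in some singular boundary value problems, J. Differential Equations 176 (2001), 511--531.

\end{thebibliography}

\end{document}
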